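# Invariance of sheaf categories under Legendrian isotopy: a diagonal argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that the category of sheaves microsupported on a singular Legendrian is invariant under uniformly displaceable isotopies that extend to convex tubular neighbourhoods or to Weinstein hypersurfaces. We give a proof that computes no morphism spaces and uses no Reeb perturbation. It restricts one two-parameter family of sheaves to a slice and to the diagonal of a square. The displaceability hypothesis is not needed.

## 1. The theorem

Let $M$ be a closed manifold of dimension $m$, let $I$ be an open interval, and let $k$ be a field. For a manifold $Y$, let $Sh(Y)$ be the unbounded derived dg category of sheaves of $k$-vector spaces. For closed $\Sigma\subset S^*Y$, let $Sh_\Sigma(Y)$ consist of the sheaves whose microsupport at infinity lies in $\Sigma$.

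As in [Z], a *Legendrian* is a closed Whitney stratified set whose top-dimensional strata are Legendrian submanifolds. An *isotopy* is a closed set $L\subset S^*M\times I$ whose slices $L_t$ are Legendrians. Zhou considers two hypotheses, of which we keep only the parts we use.

**(Z1) Convex tubular neighbourhoods.** There are an open set $U\supset L$ in $S^*M\times I$, a smooth family of contact vector fields $X_t$ on its slices, and a continuous $\rho:U\to[0,1)$ with zero set $L$. Each $\rho_t$ is $C^1$, and $d\rho_t(X_t)\ge c\rho_t$ for a constant $c>0$.

**(Z2) Weinstein hypersurfaces.** There are smooth families of compact hypersurfaces $W_t\subset S^*M$ and contact forms $\alpha_t$ such that $(W_t,\alpha_t|_{W_t})$ is a Weinstein domain, or merely a Liouville domain, with skeleton $L_t$.

A *trace* of $L$ is a Legendrian $\Lambda\subset S^*(M\times I)$ whose points $[x,t;\xi,\tau]$ all have $\xi\ne0$, and which maps onto $L$ when $\tau$ is forgotten. Let $\widehat\Lambda$ be its convex hull in the variable $\tau$, with $(x,t,\xi)$ fixed. If $\Lambda$ is a *lift* of $L$, meaning that $\Lambda\to L$ is bijective, then $\widehat\Lambda=\Lambda$.

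Call $\Sigma\subset S^*Y$ *tame* if it lies in the union of the conormals to a Whitney stratification of $Y$. Subanalytic Legendrians are tame.

**Theorem.** *Let $L$ be an isotopy satisfying (Z1) or (Z2).*

*(a) The categories $Sh_{L_t}(M)$, $t\in I$, are all equivalent.*

*(b) If $\Lambda$ is a trace of $L$, then restriction $Sh_{\widehat\Lambda}(M\times I)\to Sh_{L_t}(M)$ is an equivalence for every $t$.*

*(c) When the source and target Legendrians are tame, these equivalences identify the subcategories of constructible sheaves.*

Equivalences also preserve compact objects, so the "wrapped" version follows too.

Zhou's Main Theorem is (a) with (c), and its precise form [Z, Theorem 3.1] is (b) with (c). He assumes in addition that the isotopy is constant outside a compact interval and uniformly displaceable by a Reeb flow. We have made explicit two conventions of [Z]: the trace is regarded as a lift, and the Legendrians are tame when constructible sheaves are discussed. Section 6 shows that the statement would fail without either convention. Part (a) needs neither.

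### Earlier work, and what is new

Guillermou, Kashiwara and Schapira [GKS] treated ambient contact isotopies. Nadler [N1] introduced the displaceability condition for singular Legendrians.

Zhou's proof has two halves. He shows that restriction is fully faithful by Reeb perturbation and microsupport estimates for Hom sheaves. He then extends a sheaf by taking its limit under an attracting contact flow.

Nadler and Shende [NS] developed a general theory of gapped specialization, and proved invariance of microsheaf categories under Weinstein homotopy. Li extended this to Liouville homotopies, as reported in the introduction of [NS]. See [Li, LNS] for functoriality results built on that theory. In the subanalytic case there is also a Floer-theoretic route through [GPS1, GPS2].

We keep Zhou's limit functor $\Pi_s$, which flows a sheaf onto $L_s$, and remove the full-faithfulness half of the proof. Given a family of sheaves $(G_u)$, consider $\Pi_s(G_u)$. For fixed $s$ it is microsupported in the fixed Legendrian $L_s$, so it should not depend on $u$. At $u=s$ it is $G_s$. Hence
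$$G_s\simeq\Pi_s(G_t),$$
so the whole family is recovered functorially from one slice.

The new contribution is a complete proof along these lines. For (a), it uses only the GKS kernel, the basic microsupport estimates and a dimension count. It needs no gappedness, doubling, microsheaves or wrapped categories. Part (b) takes one more lemma, which bounds the $dt$-component of the microsupport.

Some ingredients have precedents. Testing against probes appears in Zhou's heuristic introduction. Base change for nearby cycles in an extra parameter is used in [Li]. Our test regions are versions of the lenses of Guillermou and Viterbo [GV].

## 2. Preliminaries

### The attracting flow

The following lemma is our only use of (Z1) and (Z2).

**Lemma 1.** *Each $t_0\in I$ lies in an open interval $J$ with a smooth family of contact flows $(\phi_s^T)_{T\in\mathbb R}$ on $S^*M$, indexed by $s\in J$, such that:*

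*(A1) $\phi^T_s(L_s)\subset L_s$ for $T\ge0$.*

*(A2) If $(u_n,s_n)\to(u,s)$ in $J^2$, $T_n\to\infty$ and $y_n\in L_{u_n}$, then every limit point of $\phi_{s_n}^{T_n}(y_n)$ lies in $L_s$.*

*Proof.* Under (Z1), flowing along $-X_t$ for time $T$ multiplies $\rho_t$ by at most $e^{-cT}$.

Under (Z2) we construct data with the same property for $t$ near $t_0$. The Reeb flow gives neighbourhoods $\operatorname{int}W_t\times(-\epsilon,\epsilon)$ on which $\alpha_t=\alpha_t|_{W_t}+dz$. If $Z_t$ is the Liouville field, then $X_t=Z_t+z\partial_z$ is a contact field. The time $\theta\in(0,\infty]$ at which a $Z_t$-trajectory leaves $W_t$ is continuous, by transversality at the boundary. It is infinite exactly on the skeleton. Take $\rho=e^{-\theta}+|z|$ and $c=1$.

In either case, choose a compact neighbourhood $N$ of $L_{t_0}$ in the domain of $X_{t_0}$, and $\delta>0$ with $\rho_{t_0}>\delta$ on $\partial N$. Since $L$ is closed, for small $J$ and all $s,u\in J$ we have
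$$\rho_s>\delta\text{ on }\partial N,\qquad L_u\subset N\cap\{\rho_s<\delta\}.$$
Cut off the contact Hamiltonian of $-X_s$ outside $N$, and let $\phi_s^T$ be the resulting flow. A forward trajectory starting in $L_u$ stays in $N$, and $\rho_s\le\delta e^{-cT}$ along it. This gives (A2). If it starts in $L_s$, then $\rho_s$ stays zero. This gives (A1). ∎

### Standard sheaf theory

We write $\Gamma(Y,Y';G)$ for the fibre of $\Gamma(Y,G)\to\Gamma(Y',G)$, and $G_Y=G\otimes k_Y$. Pullbacks along projections are often left implicit. We freely use proper and smooth base change, and continuity of cohomology along decreasing families of compact sets. For unbounded versions of the results of [KS], see [RS] and [Ku, §2].

**(F1) Homotopy invariance** [KS, §2.7]. Let $C$ be an interval and $q:Y\times C\to Y$ the projection. If $G$ is constant on each fibre, then $q^*q_*G\simeq G$. In particular, the restrictions of $G$ along any two sections of $q$ are naturally isomorphic.

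**(F2) Microsupport estimates** [KS, §5.4].

- Pullback along a projection pulls back the microsupport.
- If $SS(F)\cap-SS(G)$ lies in the zero section, then $SS(F\otimes G)\subset SS(F)+SS(G)$.
- For $q:M\times Y\to Y$, every covector in $SS(q_*G)$ comes from a covector in $SS(G)$ with zero $M$-component.
- A sheaf microsupported in the zero section is locally constant.

**(F3) The GKS kernel** [GKS, Proposition 3.2, Theorem 3.7, Remark 3.9]; see also [KL]. Let $\phi_s^T$ be a smooth family of contact flows, with $(s,T)\in P=J\times\mathbb R$. There is a kernel $K\in Sh(M\times M\times P)$, invertible under composition relative to $P$, with $K|_{T=0}=k_{\Delta\times J}$. Every nonzero covector in $SS(K)$ has $M\times M$-component $(y,\eta;x,-\xi)$, where $\xi,\eta\ne0$ and $[y,\eta]=\phi_s^T[x,\xi]$.

**(F4) The definition of microsupport** [KS, §5.1]. To prove $G\in Sh_\Sigma(Y)$, one must show that $(\Gamma_{\{g\ge0\}}G)_p=0$ whenever $g$ is smooth, $g(p)=0$, $dg(p)\ne0$ and $[dg(p)]\notin\Sigma$. It suffices to show
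$$\Gamma(\{f<0\},\{g<0\};G)=0,\qquad f=g-\chi,$$
for all $C^1$-small bump functions $\chi\ge0$ with $\chi(p)>0$ and small support. Indeed, $\{f<0\}$ is the union of $\{g<0\}$ with an arbitrarily small neighbourhood of $p$. By excision, the stalk is a colimit of these complexes.

## 3. Testing on sublevel sets

Let $B$ be a product of open intervals, possibly a point. Let $G\in Sh(M\times B)$, and let $E\subset S^*M\times B$ be closed. Write $G\prec E$ if every nonzero $(x,b;\xi,\beta)\in SS(G)$ has $\xi\ne0$ and $[x,\xi]\in E_b$. We need a weaker condition that survives limits.

A *test* is a pair of smooth functions $f\le g$ on $M\times B$. Let $r$ be an extra real coordinate, let $q$ be the projection forgetting $M$, and put
$$G^{f,g}=q_*\big(G_{\{f\le r<g\}}\big)\in Sh(B\times\mathbb R).$$
This construction commutes with restriction in $B$. For locally closed $C\subset B$ and open $V\subset B$,
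$$\Gamma(C\times\{r\},G^{f,g})=\Gamma(\{f\le r\}_C,\{g\le r\}_C;G),\tag{1}$$
$$\Gamma(V\times(r_0,r_1),G^{f,g})=\Gamma(\{f<r_1\}_V,\{g<r_1\}_V;G).\tag{2}$$
Here a subscript denotes the part lying over $C$ or $V$.

Formula (1) is proper base change. For (2), let $h$ be $f$ or $g$. The projection $\{h\le r,\ r_0<r<r_1\}\to\{h<r_1\}$ has a continuous section and interval fibres, so it is a fibrewise homotopy equivalence. Both formulas remain valid when $B$ has boundary.

The *Cerf diagram* of the test is the closed subset of $B\times\mathbb R$ given by
$$D(E)=\big\{(b,h(x,b)):\ h\in\{f,g\},\ (x,b)\in\operatorname{supp}(g-f),\ \text{and } d_xh=0\text{ or }[x,d_xh]\in E_b\big\}.$$

**Definition.** $G$ *follows* $E$ if, for every test, $G^{f,g}$ is locally constant outside $D(E)$.

This property is preserved by fixing some coordinates of $B$, since tests extend constantly in those coordinates.

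**Lemma 2.** *If $G\prec E$, then $G$ follows $E$. When $B$ is a point, the converse holds.*

*Proof.* Let $h$ be $f$ or $g$. By (F2), the covectors in $SS(G_{\{h\le r\}})$ have the form
$$(\xi,\beta,0)+\lambda(dr-dh),\qquad (\xi,\beta)\in SS(G),\quad\lambda\ge0,$$
with $\lambda=0$ unless $h=r$. Suppose such a covector is nonzero and has zero $M$-component. Since $G\prec E$, we must have $\lambda>0$. Thus $h=r$, and $d_xh=\xi/\lambda$ is zero or has direction in $E_b$.

The sheaf $G_{\{f\le r<g\}}$ is the fibre of $G_{\{f\le r\}}\to G_{\{g\le r\}}$, and it vanishes outside $\operatorname{supp}(g-f)$. So (F2) shows that its pushforward is locally constant outside $D(E)$.

For the converse, take $f,g$ as in (F4). Their Cerf diagram is empty, so $G^{f,g}$ is constant on $\mathbb R$. It vanishes for $r\ll0$, hence everywhere. Now apply (2). ∎

**Ball tests.** Let $L'\subset S^*M$ be a Legendrian. In a chart, closed round balls form a family of dimension $m+1$. Those with an outward conormal in $L'$ are parametrized by a point of $L'$ and a radius. Since $\dim L'\le m-1$, they have measure zero.

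Hence every point of $M$ has a neighbourhood basis of closed balls $Q$ whose outward conormals avoid $L'$. For such a ball, take a defining function $f$ with $Q=\{f\le0\}$, and let $g$ be a large constant. We call this a *ball test for $L'$*. By (1),
$$\Gamma(C\times\{0\},G^{f,g})=\Gamma(Q\times C,G).$$
Moreover, $(b,0)\notin D(E)$ whenever $E_b\subset L'$.

**Lemma 3 (rigidity).** *Let $G$ follow $E$. Let $C\subset B$ be a line segment, and suppose that one Legendrian $L'$ contains $E_b$ for all $b\in C$. Then $G$ is constant on $\{x\}\times C$ for each $x\in M$.*

*Proof.* We may assume $C$ compact. For a ball test for $L'$, the sheaf $G^{f,g}$ is constant on $C\times\{0\}$. So $\Gamma(Q\times C,G)\to\Gamma(Q\times\{b\},G)$ is an isomorphism for every $b\in C$. Shrinking $Q$ to $x$ shows that $\Gamma(\{x\}\times C,G)\to G_{(x,b)}$ is an isomorphism for every $b\in C$. ∎

For a sheaf $H$ depending on a further parameter $T\in\mathbb R$, define its limit by
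$$\psi H=i^*j_*H,\qquad \mathbb R\xrightarrow{\,j\,}(-\infty,\infty]\xleftarrow{\,i\,}\{\infty\}.$$
A closed set $\widetilde E\subset S^*M\times B\times\mathbb R$ *tends to* $E$ if all its limit points at $T=\infty$ lie in $E$.

**Lemma 4 (limits).** *Suppose that $H$ follows $\widetilde E$ and that $\widetilde E$ tends to $E$.*

*(i) The sheaf $\psi H$ follows $E$.*

*(ii) If each $E_b$ is a Legendrian, then the natural map $(\psi H)|_{B'}\to\psi(H|_{B'})$ is an isomorphism for every closed submanifold $B'\subset B$.*

*Proof.* Take a test on $M\times B$, regarded as independent of $T$. Testing commutes with $i^*$, and by (2) it commutes with $j_*$. Hence
$$(\psi H)^{f,g}=\psi A,\qquad\text{where }A=H^{f,g}.$$
Let $(b,r)\notin D(E)$. By compactness of $S^*M$, there are a box $V$ around $(b,r)$ and a time $T_0$ such that $V\times(T_0,\infty)$ misses $D(\widetilde E)$. Then $A$ is constant on $V\times(T_0,\infty)$, so $\psi A$ is constant on $V$. This proves (i).

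For (ii), let $b\in B'$ and use a ball test for $E_b$. Applying $\Gamma(Q\times\{b\},-)$ to the map in (ii) gives the stalk at $(b,0)$ of $(\psi A)|_{B'}\to\psi(A|_{B'})$. This is an isomorphism, because $A$ is constant on $V\times(T_0,\infty)$ for a box $V$ around $(b,0)$. Shrinking $Q$ to a point gives an isomorphism on every stalk. ∎

## 4. The diagonal argument: proof of (a)

Fix $J$ and $\phi$ as in Lemma 1, and $K$ as in (F3). For $G\in Sh(M\times B)$, let
$$KG\in Sh(M\times B\times J\times\mathbb R)$$
be the pushforward of $K\otimes G$ along the second factor $M$. This operation commutes with restriction in $B$, and $KG|_{T=0}$ is the pullback of $G$. It has two further properties.

**(K1)** If $G\prec E$, then $KG\prec\phi E$, where $(\phi E)_{b,s,T}=\phi_s^T(E_b)$.

This follows directly from (F2) and (F3). The tensor estimate applies because nonzero covectors of $K$ have nonzero component along the first factor $M$.

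**(K2)** $K$ commutes with $\psi$ taken in a coordinate of $B$.

Indeed, $K$ is pullback along the projection forgetting $P$, followed by an equivalence. Both commute with $i^*$ and $j^*$. The pullback commutes with $j_*$ by smooth base change, and the equivalence does so by adjunction.

Let $\mathcal A\subset Sh(M\times J)$ be the full subcategory of sheaves $G$ such that $KG$ follows $\phi L$. Fixing $s$ and setting $T=0$ shows that any such $G$ follows $L$. By Lemma 2, its slice $G_t$ lies in $Sh_{L_t}(M)$.

**Proposition 5.** *For each $t\in J$, restriction $\mathcal A\to Sh_{L_t}(M)$ is an equivalence, with inverse $\Pi F=\psi(KF)$.*

*Proof.* Let $F\in Sh_{L_t}(M)$.

*Step 1: $\Pi F\in\mathcal A$.* By (K1) and Lemma 2, $KKF$ follows the set with slices $\phi_s^T\phi_u^{T'}(L_t)$. By (A2), this set tends to $\phi L$ as $T'\to\infty$. By (K2), $K\Pi F$ is the limit of $KKF$ in $T'$. So it follows $\phi L$, by Lemma 4(i).

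*Step 2: $(\Pi F)_t\simeq F$.* The sheaf $KF$ follows the set with slices $\phi_s^T(L_t)$, which tends to $L$. Lemma 4(ii) gives $(\Pi F)_t\simeq\psi(KF|_{s=t})$. By (A1), Lemma 3 and (F1), the sheaf $KF|_{s=t}$ is independent of $T\ge0$. Its limit is therefore its value $F$ at $T=0$.

*Step 3: $\Pi(G_t)\simeq G$ for $G\in\mathcal A$.* Write $u$ for the parameter of $G$, and consider
$$S=\psi(KG)\in Sh(M\times J_u\times J_s).$$
By (A2) and Lemma 4(i), $S$ follows the set whose slice at $(u,s)$ is $L_s$. By Lemma 3, $S$ is constant in the $u$-direction. So (F1) gives
$$S|_{u=t}\simeq S|_{u=s}.$$
By Lemma 4(ii), the left side is $\psi(KG_t)=\Pi(G_t)$, and the right side is $\psi(KG|_{u=s})$. As in Step 2, (A1) makes $KG|_{u=s}$ independent of $T\ge0$. Its limit is its value at $T=0$, which is $G$.

All these isomorphisms are built from adjunction and base change maps, so they are natural in $F$ and $G$. ∎

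Thus the equivalence class of $Sh_{L_t}(M)$ is locally constant in $t$. This proves (a).

## 5. The microsupport of the family: proof of (b)

Let $\Lambda$ be a trace of $L$. By (K1) and Lemma 2, $Sh_{\widehat\Lambda}(M\times J)\subset\mathcal A$. The next lemma gives the reverse inclusion.

**Lemma 6.** *If $G\in Sh(M\times J)$ follows $L$, then $G\in Sh_{\widehat\Lambda}(M\times J)$.*

*Proof.* Let $\Lambda^+\subset T^*(M\times J)$ be the cone over $\Lambda$ together with the zero section. Over any compact set, $|\tau|\le\mathrm{const}\cdot|\xi|$ on $\Lambda^+$. In particular $\widehat\Lambda$ is closed.

Take $p,g$ as in (F4), with $\Sigma=\widehat\Lambda$. The numbers $\tau$ with $(p;d_xg(p),\tau)\in\Lambda^+$ all lie strictly on one side of $\partial_tg(p)$. Reversing $t$ if necessary, assume that they are larger. There is then a compact neighbourhood $N$ of $p$, inside a product chart, such that every $h$ that is $C^1$-close to $g$ on $N$ satisfies
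$$(x,t)\in N,\quad(x,t;d_xh,\tau)\in\Lambda^+\quad\Longrightarrow\quad\partial_th<\tau.\tag{3}$$
Let $f=g-\chi$ as in (F4), with $\operatorname{supp}\chi\subset N$. Extend the coordinates $x_1,\dots,x_m$ from a neighbourhood of $N$ to smooth functions on $M$. Put $\ell=a\cdot x+c$ for $(a,c)\in\mathbb R^{m+1}$. We claim that for almost all small $(a,c)$,
$$\Gamma(\{f+\ell\le0\},\{g+\ell\le0\};G)=0.\tag{4}$$

This suffices. Choose such functions $\ell_1>\ell_2>\cdots$ tending to $0$. For $h=f,g$, each set $\{h+\ell_n\le0\}$ lies in the interior of the next, and their union is $\{h<0\}$. The inverse limit of (4) is then the vanishing required by (F4).

*The Cerf diagram for generic $\ell$.* For $h\in\{f,g\}$, define $\Theta_h$ on the part of $\Lambda^+$ near $N$ as follows. It sends $(x,t;\xi,\tau)$ to the unique $(a,c)$ for which
$$d_x(h+\ell)=\xi\quad\text{and}\quad h+\ell=0\quad\text{at }(x,t).$$
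This map is proper over $N$.

Remove from $\Lambda^+$ the cones over the lower strata of $\Lambda$, and the projection of $\Lambda$ to the zero section. What remains is an open subset which is a smooth $(m+1)$-manifold, on which $\xi\,dx+\tau\,dt=0$. The removed set is covered by countably many smooth images of manifolds of dimension at most $m$. By Sard's theorem, for almost every $(a,c)$, both maps $\Theta_h$ are local diffeomorphisms at all preimages of $(a,c)$ over $N$. There are finitely many such preimages.

Fix such a small $(a,c)$, and let $D$ be the Cerf diagram of the test $(f+\ell,g+\ell)$. Its points at height $r$ come from the sets $\Theta_h^{-1}(a,c-r)$. For small $|r|$, they therefore lie on finitely many smooth arcs parametrized by $r$. Along each arc $r=h+\ell$, so
$$dr=\xi\,dx+\partial_th\,dt=(\partial_th-\tau)\,dt.$$
By (3), $dt/dr<0$.

*Vanishing.* Let $A=G^{f+\ell,g+\ell}$, and let the arcs cross $r=0$ at $t_1<\dots<t_n$. Partition $J$ into the intervals
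$$(\inf J,t_1),\quad[t_1,t_2),\quad\dots,\quad[t_n,\sup J).$$
Let $C$ be a compact interval inside one of these. The arcs move left as $r$ increases, so $C\times\{r\}$ misses $D$ for small $r>0$. Hence $\Gamma(C\times\{r\},A)\to A_{(t,r)}$ is an isomorphism for all $t\in C$. By (1) and continuity, this remains true at $r=0$.

So $A|_{r=0}$ is constant on each interval of the partition. It has compact support, so it vanishes on the outer intervals (on all of $J$ if $n=0$). A constant sheaf on a half-open interval has no compactly supported cohomology. Therefore $\Gamma(J\times\{0\},A)=0$, which is (4). ∎

It remains to glue. Put $\mathcal C(J')=Sh_{\widehat\Lambda}(M\times J')$. Call an open interval $J'$ *good* if restriction $\mathcal C(J')\to Sh_{L_t}(M)$ is an equivalence for every $t\in J'$. By Proposition 5 and Lemma 6, every subinterval of an interval from Lemma 1 is good. Restriction between nested good intervals is an equivalence.

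Sheaves glue and microsupport is local, so there is a homotopy fibre product
$$\mathcal C(J_1\cup J_2)=\mathcal C(J_1)\times_{\mathcal C(J_1\cap J_2)}\mathcal C(J_2).$$
Thus two overlapping good intervals with good intersection have good union. Adding one short interval at a time shows that every relatively compact subinterval of $I$ is good. Exhausting $I$ by these writes $\mathcal C(I)$ as the limit of a tower of equivalences. So $I$ is good, which proves (b).

## 6. Constructibility: proof of (c)

We recall why constructibility is a categorical property; compare [N2, Theorem 3.21]. Let $\Sigma\subset S^*Y$ be closed and tame. We use two standard facts, for which see [GPS2, §4] and [Ku].

- Objects of $Sh_\Sigma(Y)$ are locally constant along the strata. They are therefore constructible exactly when their stalks are perfect.
- $Sh_\Sigma(Y)$ is closed under colimits, and its inclusion in $Sh(Y)$ has a left adjoint.

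By Whitney's condition (b), small spheres about a point $y$ are transverse to the strata. The microlocal Morse lemma [KS, Corollary 5.4.19] then gives an open ball $O$ with $\Gamma(O,F)\simeq F_y$ for all $F\in Sh_\Sigma(Y)$. Applying the left adjoint to $k_O$ gives an object $P_y$ with $\operatorname{Hom}(P_y,F)=F_y$.

Stalks preserve colimits and detect zero objects, so the $P_y$ are compact generators. Every compact object is thus obtained from them by shifts, cones and retracts. Hence $F$ is constructible if and only if $\operatorname{Hom}(P,F)$ is perfect for every compact $P$.

Any $k$-linear equivalence preserves this condition. Also, $\widehat\Lambda$ is tame whenever $\Lambda$ is, because conormal spaces are convex. This proves (c), and completes the proof of the Theorem. ∎

We end with the two examples promised in Section 1. They are not used in the proof.

**Tameness is needed for constructible sheaves.** Move two disjoint closed smooth discs $D_1,D_2\subset S^2$ until they touch externally along a Cantor set. Their inward conormals form an isotopy of smooth Legendrians. At the final time, $k_{D_1}$ and $k_{D_2}$ are constructible, but their direct sum is constructible for no Whitney stratification. So the constructible category has finite direct sums at the start and not at the end.

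**The convex hull is needed if the trace is not a lift.** On $M=\mathbb R/\mathbb Z$, let $L_t$ be the direction $dx$ at $x=|t|$, for small $|t|$. Let $\Lambda$ be the union of the positive conormals to the two closed rays making up $x=|t|$. This isotopy is uniformly displaceable. It satisfies (Z1) with
$$w=2x-\sqrt{x^2+3t^2},\qquad X=\operatorname{sgn}(w)\,e^{-1/|w|}\,\partial_x,\qquad\rho=\exp(-e^{1/|w|}).$$
The pushforward of $k_{\{|t|\le x<|t|+1\}}$ to $M\times I$ has the whole cone $|\tau|\le\xi$ in its microsupport at the origin. It lies in $Sh_{\widehat\Lambda}$ but not in $Sh_\Lambda$. By (b), its slices have no extension in $Sh_\Lambda$.

## References

[GKS] S. Guillermou, M. Kashiwara, P. Schapira, *Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems*, Duke Math. J. 161 (2012), 201–245.

[GPS1] S. Ganatra, J. Pardon, V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024).

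[GPS2] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024); arXiv:1809.08807.

[GV] S. Guillermou, C. Viterbo, *The singular support of sheaves is γ-coisotropic*, arXiv:2203.12977.

[KL] C. Kuo, W. Li, *Spherical adjunction and Serre functor from microlocalization*, arXiv:2210.06643.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Ku] C. Kuo, *Wrapped sheaves*, Adv. Math. 415 (2023), 108882.

[Li] W. Li, *Lagrangian cobordism functor in microlocal sheaf theory I*, J. Topol. 16 (2023); arXiv:2108.10914.

[LNS] W. Li, D. Nadler, V. Shende, *Microsheaf composition of Lagrangian correspondences*, arXiv:2511.19814.

[N1] D. Nadler, *Non-characteristic expansions of Legendrian singularities*, arXiv:1507.01513.

[N2] D. Nadler, *Wrapped microlocal sheaves on pairs of pants*, arXiv:1604.00114.

[NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

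[RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. Res. Inst. Math. Sci. 54 (2018).

[Z] P. Zhou, *Sheaf quantization of Legendrian isotopy*, arXiv:1804.08928. Statements and numbering refer to the April 2018 version.
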